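# A chain rule with sharp estimates in the calculus of homotopy functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klein and Rognes proved that bounded below, stably excisive functors of spaces are closed under composition, and computed the first derivative of a composite. We prove the closure theorem in every order, with the best possible connectivity constants. We show that, for a bounded below functor, uniform convergence of the Taylor tower is equivalent to a system of excision estimates. This gives a convergence theorem for composites with no loss of range. In particular, composites of bounded below analytic functors are analytic. These results do not need the colimit axiom. We also determine the inner functors for which that axiom can be omitted from the formula for the derivatives.

**AMS Classification:** 55P65; 55P42

**Keywords:** Homotopy functor, chain rule, analytic functor, Blakers–Massey theorem

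## 1 Introduction

Goodwillie's calculus [7, 8] attaches to a homotopy functor $F\colon\mathcal U\to\mathcal U$ of spaces, and to a space $X$, a tower of polynomial approximations
$$F(X')\to\cdots\to P_2F(X')\to P_1F(X')\to F(X),$$
defined for spaces $X'$ over $X$. The derivatives of $F$ describe the layers of the tower. To get from the tower back to $F$, one needs connectivity estimates.

We index these estimates as Klein and Rognes do in [9]. Thus $F$ satisfies $E_n(c,\kappa)$ if it takes strongly cocartesian $n$-cubes with $k_s$-connected edges, $k_s\ge\kappa$, to $(\sum k_s-c)$-cartesian cubes. We say that $F$ is *of class $C^n$* if it satisfies $E_1,\dots,E_{n+1}$ for some constants. Class $C^1$ means "bounded below and stably excisive".

The main theorem of [9] has two conclusions: a composite $e\circ f$ of functors of class $C^1$ is of class $C^1$, and its derivative is $\partial e(Y)\wedge_{h\Omega Y}\partial f(X)$. Here $Y=f(X)$ is connected and $e$ satisfies the colimit axiom. The second conclusion has since been extended to all orders. That extension does not say whether the derivatives approximate $e\circ f$ in any range. Our aim is to extend the whole theorem, and to decide where the tower of $e\circ f$ converges.

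Choose points $x_1,\dots,x_n\in X$, $y\in Y$ and $z\in e(Y)$. For nonempty $T\subset\{1,\dots,n\}$, let $M_T$ be the $|T|$-th derivative, at the points $x_t$ with $t\in T$, of
$$A\longmapsto\Sigma^\infty\operatorname{fib}_y(f(A)\to Y),$$
where $A$ is a retractive space over $X$. This is a spectrum with $\Omega Y$-action, and $M_{\{t\}}=\partial^{x_t}_yf(X)$. It has *finite type* if it can be approximated to any connectivity by spectra with finitely many free $\Omega Y$-cells.

**Theorem 1.1** (Chain Rule). *Let $e,f\colon\mathcal U\to\mathcal U$ be homotopy functors.*

(1) *Suppose that $e$ satisfies $E_j(a_j,\lambda)$ and $f$ satisfies $E_j(b_j,\kappa)$ for $1\le j\le n$, with $\kappa,\lambda\ge0$. Increase $\kappa$, if necessary, so that*
$$\lambda\le\kappa-b_1\le2\kappa-b_2\le\dots\le n\kappa-b_n.\tag{1.2}$$
*Then $e\circ f$ satisfies $E_n(c_n,\kappa)$, where*
$$c_n=\max\{a_j+b_{n_1}+\dots+b_{n_m}\ :\ 1\le j\le m,\ n_i\ge1,\ n_1+\dots+n_m=n\}.\tag{1.3}$$
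*This constant is best possible for every choice of the integers $a_j,b_j$. In particular, each class $C^n$ is closed under composition.*

(2) *Suppose that $e$ and $f$ are of class $C^n$ and that $Y$ is connected. Assume either that $e$ satisfies the colimit axiom, or that every $M_T$ has finite type. Then the $n$-th derivative of $e\circ f$ at $X$ has a natural finite tower with layers*
$$\bigvee_{\{T_1,\dots,T_j\}}\partial^{y,\dots,y}_ze(Y)\wedge_{h(\Omega Y)^j}(M_{T_1}\wedge\dots\wedge M_{T_j}),\qquad1\le j\le n.$$
*The sum runs over the partitions of $\{1,\dots,n\}$ into $j$ blocks.*

This combines theorem 5.1, example 10.1 and the connected case of theorem 9.3. The last theorem also shows that the finite type condition is necessary if the chain rule is to hold for all outer functors of class $C^n$ on spaces over $Y$.

Call $F$ *$\kappa$-convergent at $X$* if the connectivity of $F(X')\to P_nF(X')$ tends to infinity with $n$, uniformly over all $\kappa$-connected maps $X'\to X$. The convergence is *linear* if this connectivity is at least $\epsilon n-q$ for some $\epsilon>0$ and $q$. A $\rho$-analytic functor is linearly $(\rho+1)$-convergent at every space.

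**Theorem 1.4** (Convergence). *Let $e$ and $f$ be bounded below, and let $\kappa\ge0$ and $\lambda\ge1$. Suppose that $f$ is $\kappa$-convergent at $X$, that $e$ is $\lambda$-convergent at $Y=f(X)$, and that $f(X')\to Y$ is $\lambda$-connected whenever $X'\to X$ is $\kappa$-connected. Then $e\circ f$ is $\kappa$-convergent at $X$. If both given towers converge linearly, so does that of $e\circ f$.*

It follows that bounded below analytic functors are closed under composition (corollary 8.2). Substituting arbitrary excision constants into (1.3) would give convergence only in a smaller range. To reach the full range we prove a converse to Goodwillie's convergence theorem, analogous to Cauchy's estimates (theorem 7.4).

Sections 2 and 3 fix the language. In section 4 we extend the generalized Blakers–Massey theorem from the identity to an arbitrary functor, and in section 5 we apply it to composites. Section 6 recalls Taylor towers. Sections 7 and 8 treat convergence, and section 9 treats derivatives. The examples in section 10 show what cannot be improved.

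Higher chain rules for derivatives are due to Ching [4] for spectra, to Arone and Ching [1] for based spaces at the one-point space, and to Blans and Blom [3] for differentiable $\infty$-categories. These assume that the outer functor preserves filtered, or at least sequential, colimits. Under the colimit axiom the derivatives in theorem 1.1(2) are already determined by [3], so only the finite type case and its converse are new there. Filtering by the tower of the outer functor is the method of [4, 1], and the converse adapts the finiteness criterion of Bieri and Eckmann [2].

The closest predecessor of theorem 1.1(1) is [9, 3.2]. It treats $n=2$ with all constants equal to $c\ge1$, and obtains $3c+1$ where (1.3) gives $3c$. The induction in section 4 is adapted from Goodwillie's proof of [7, 2.5]; see also Ching and Harper [5]. Connectivity bounds for the coefficient spectra of analytic functors occur in Mauer-Oats [11]. We know of no earlier proof that analytic functors compose, or of theorem 7.4.

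## 2 Categories of spaces

We work in the $\infty$-category $\mathcal U$ of spaces. Thus all functors are homotopy functors, and all limits, colimits and fibers are homotopical. A map is *$k$-connected* if all its fibers are $(k-1)$-connected; this is no condition for $k<0$. A spectrum is *$k$-connective* if its homotopy groups vanish below degree $k$.

Let $\mathcal U/X$ be the category of spaces over $X$, and $\mathcal U^k/X$ its full subcategory of $k$-connected maps. Let $R(X)$ be the pointed category of retractive spaces over $X$. Wedges, suspensions and cofibers of retractive spaces are formed in $R(X)$. Write $S^m_x=X\vee_xS^m$.

For $k\ge0$, let $R_k(X)$ consist of the objects whose retraction is $k$-connected. Equivalently, they are obtained from $X$ by attaching cells of dimension at least $k$. An object of $R(X)$ is *finite* if it can be built with finitely many cells. A functor satisfies the *colimit axiom* if it preserves filtered colimits.

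A functor $F\colon\mathcal U/X\to\mathcal U$ with $F(X)=Y$ lifts to $\mathcal U/Y$ and induces a functor $R(X)\to R(Y)$. For $y\in Y$ put
$$F_y(X')=\operatorname{fib}_y(F(X')\to Y).$$
This functor is *reduced*, meaning that $F_y(X)\simeq*$. On $R(X)$ it takes values in based spaces.

A *spectrum over $Y$* is a functor from $Y$ to spectra; its connectivity is measured pointwise. An object $B\in R(Y)$ has a fiberwise suspension spectrum $\Sigma_Y^\infty B$. A spectrum over $Y$ is *finite* if it is a desuspension of $\Sigma_Y^\infty B$ for some finite $B$. Every $d$-connective spectrum over $Y$ is a filtered colimit of finite $d$-connective ones. We say that $M$ has *finite type* if for every $d$ there is a map $N\to M$ with $N$ finite and with $d$-connective cofiber.

## 3 Excision conditions

Let $P(S)$ be the poset of subsets of a finite set $S$, and $P_0(S)$ the poset of nonempty subsets. An $S$-cube $\mathcal X$ is a functor on $P(S)$. It is *$t$-cartesian* if its *gap map* $\mathcal X(\emptyset)\to\lim_{P_0(S)}\mathcal X$ is $t$-connected. Its *latching maps* are
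$$\ell_T\colon\operatorname*{colim}_{U\subsetneq T}\mathcal X(U)\to\mathcal X(T).$$
It is *strongly cocartesian* if $\ell_T$ is an equivalence for $|T|\ge2$.

We use the following elementary facts; see [7, §1].

* (a) The $k$-connected maps are closed under composition, base change and cobase change. If $h$ and $gh$ are $k$-connected, so is $g$.
* (b) A limit over $P_0(A)$ of $k$-connected maps is $(k-|A|+1)$-connected. Consequently, if a map of $n$-cubes is $(t+n)$-connected at each vertex and has $t$-cartesian target, then its source is $t$-cartesian.
* (c) The fiber of a map from a $t$-cartesian cube to a based $(t+1)$-cartesian cube is $t$-cartesian.

A functor $F\colon\mathcal U/X\to\mathcal U$ satisfies $E_n(c,\kappa)$ if $F\mathcal X$ is $(\sum_sk_s-c)$-cartesian for every strongly cocartesian $n$-cube $\mathcal X$ in which each $\mathcal X(\emptyset)\to\mathcal X(\{s\})$ is $k_s$-connected with $k_s\ge\kappa$. It satisfies this condition *near $X$* if we only ask it of cubes in $\mathcal U^\kappa/X$. By (a), such a cube lies in $\mathcal U^\kappa/X$ as soon as its initial vertex does.

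The functor is *bounded below* if it satisfies some $E_1(c,\kappa)$. It is *$\rho$-analytic* if there is a $q$ such that it satisfies $E_n(n\rho+q,\rho+1)$ for all $n\ge2$. This is [7, 4.2], with the index shifted by one.

**Theorem 3.1** (Goodwillie [7, 2.6]). *Let $\mathcal Y$ be a $T$-cube of spaces and $u\colon P_0(T)\to\mathbb Z_{\ge0}$ an order-preserving function. Suppose that the face from $\mathcal Y(T\setminus U)$ to $\mathcal Y(T)$ is $u(U)$-cartesian for each $U\ne\emptyset$. Then $\ell_T$ is $(w+|T|-1)$-connected, where $w$ is the minimum of $\sum_{U\in\pi}u(U)$ over the partitions $\pi$ of $T$.*

**Lemma 3.2.** *Suppose that $f$ satisfies $E_j(b_j,\kappa)$ near $X$ for $j\le n$, and that (1.2) holds with $\kappa,\lambda\ge0$. Let $\mathcal X$ be a strongly cocartesian $n$-cube in $\mathcal U^\kappa/X$ with edge connectivities $k_s\ge\kappa$. Put*
$$w(T)=\sum_{s\in T}k_s-\max_\pi\sum_{U\in\pi}b_{|U|},$$
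*where $\pi$ runs over the partitions of $T\neq\emptyset$. Then $w$ is order-preserving, $w\ge\lambda$, and the latching map $\ell_T$ of $f\mathcal X$ is $(w(T)+|T|-1)$-connected.*

*Proof.* Every face of $f\mathcal X$ in the directions $U$ is $u(U)$-cartesian, where $u(U)=\sum_{s\in U}k_s-b_{|U|}$. By (1.2), $u$ is order-preserving and at least $\lambda$. So theorem 3.1 applies, and $w\ge\lambda$. Restricting a partition of $T$ to a subset of $T$ cannot increase $\sum u(U)$. Hence $w$ is order-preserving. ∎

## 4 Cubes that are not cocartesian

The cube $f\mathcal X$ is rarely strongly cocartesian, so the estimates for $e$ do not apply to it directly. We extend them as follows. For the identity functor, with $a_j=j-1$, the bound is that of [7, 2.5].

**Proposition 4.1.** *Suppose that $e\colon\mathcal U/Y\to\mathcal U$ satisfies $E_j(a_j,\lambda)$ near $Y$ for $j\le n$, with $\lambda\ge0$. Let $\mathcal Y$ be an $S$-cube over $Y$, with $|S|=n$ and $\mathcal Y(\emptyset)\in\mathcal U^\lambda/Y$. Suppose that each $\ell_T$ is $h(T)$-connected, where $h\colon P_0(S)\to\mathbb Z\cup\{\infty\}$ is order-preserving and $h\ge\lambda$. Then $e\mathcal Y$ is $t$-cartesian, where*
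$$t=\min_\pi\Big(\sum_{T\in\pi}\big(h(T)-|T|+1\big)-a_{|\pi|}\Big)$$
*and $\pi$ runs over the partitions of $S$.*

*Proof.* We use induction on $n$. Call $\mathcal A\subset P(S)$ a *complex* if it is closed under taking subsets, and write $\mathcal Y[\mathcal A]=\operatorname{colim}_{\mathcal A}\mathcal Y$. Unions of complexes give pushouts. Hence, for $\mathcal A'\subset\mathcal A$, the map $\mathcal Y[\mathcal A']\to\mathcal Y[\mathcal A]$ is a composite of cobase changes of the maps $\ell_W$ with $W\in\mathcal A\setminus\mathcal A'$.

For a complex $\mathcal A$ containing all singletons, define a cube by
$$\mathcal Y_{\mathcal A}(T)=\mathcal Y[\mathcal A\cap P(T)].$$
The largest such complex gives $\mathcal Y$. The smallest gives a strongly cocartesian cube, whose image under $e$ is $t$-cartesian by $E_n(a_n,\lambda)$. All these cubes have the same initial vertex. It therefore suffices to show that
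$$\lim_{P_0(S)}e\mathcal Y_{\mathcal A'}\longrightarrow\lim_{P_0(S)}e\mathcal Y_{\mathcal A}\tag{4.2}$$
is $t$-connected when $\mathcal A$ is obtained from $\mathcal A'$ by adding one set $A$, with $|A|\ge2$.

Put $B=S\setminus A$. Define a $(B\sqcup\{*\})$-cube by
$$\mathcal Z(U)=\mathcal Y_{\mathcal A'}(A\cup U),\qquad\mathcal Z(U\cup\{*\})=\mathcal Y_{\mathcal A}(A\cup U)\qquad(U\subset B).$$
It has dimension less than $n$, and its initial vertex lies in $\mathcal U^\lambda/Y$ by (a). Its latching maps are as follows.

* At $\{*\}$ the latching map is $\ell_A$, which is $h(A)$-connected.
* At a nonempty $U\subset B$ it is a composite of cobase changes of maps $\ell_W$ with $U\subset W\subset A\cup U$. So it is $h(U)$-connected.
* At $U\cup\{*\}$ with $U\ne\emptyset$ it is an equivalence, because every edge in the direction $*$ is the cobase change of the initial one.

The bounds $h(A)$, $h(U)$ and $\infty$ again form an order-preserving function. A partition of $B\sqcup\{*\}$ contributes a finite number only if $\{*\}$ is a block, and replacing that block by $A$ gives a partition of $S$. By induction, $e\mathcal Z$ is $(t+|A|-1)$-cartesian.

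To relate this to (4.2), let $D$ be any $S$-cube of spaces. For $V\subset A$ put
$$M_D(V)=\lim_{U\in P_0(B)}D(V\cup U),\qquad N_D(V)=D(V)\times_{M_D(V)}M_D(\emptyset).$$
The poset $P_0(S)$ is covered by the sets that meet $A$ and the sets that meet $B$. The limits of $D$ over these two subposets are $\lim_{P_0(A)}D$ and $M_D(\emptyset)$. The limit over their intersection is $\lim_{P_0(A)}M_D$. Since $P_0(A)$ is contractible, we obtain a natural equivalence
$$\lim_{P_0(S)}D\simeq\lim_{V\in P_0(A)}N_D(V).$$

Apply this to $D'=e\mathcal Y_{\mathcal A'}$ and $D=e\mathcal Y_{\mathcal A}$. These cubes agree at every set not containing $A$. Hence $N_{D'}(V)\to N_D(V)$ is an equivalence for $V\ne A$. For $V=A$ it is the base change, along $M_{D'}(\emptyset)\to M_{D'}(A)$, of
$$D'(A)\to D(A)\times_{M_D(A)}M_{D'}(A).$$
This is the gap map of $e\mathcal Z$, so it is $(t+|A|-1)$-connected. By (b), the map (4.2) is $t$-connected. ∎

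## 5 Composite functors

**Theorem 5.1.** *Let $f\colon\mathcal U/X\to\mathcal U$, $Y=f(X)$ and $e\colon\mathcal U/Y\to\mathcal U$. Suppose, for $1\le j\le n$, that $f$ satisfies $E_j(b_j,\kappa)$ near $X$ and $e$ satisfies $E_j(a_j,\lambda)$ near $Y$. If $\kappa,\lambda\ge0$ and (1.2) holds, then $e\circ f$ satisfies $E_n(c_n,\kappa)$ near $X$, with $c_n$ as in (1.3). The same statement holds with "near $X$" and "near $Y$" deleted throughout.*

*Proof.* Let $\mathcal X$ be as in lemma 3.2. The map $f\mathcal X(\emptyset)\to Y$ is $(\kappa-b_1)$-connected, hence $\lambda$-connected. Apply proposition 4.1 to $f\mathcal X$ with $h(T)=w(T)+|T|-1$. The cube $ef\mathcal X$ is then $t$-cartesian for
$$t=\sum_sk_s-\max_{\pi',\pi}\Big(a_{|\pi|}+\sum_{U\in\pi'}b_{|U|}\Big),$$
where $\pi'$ is a partition refining $\pi$. This maximum is $c_n$. For the last assertion, replace $X$ by the terminal vertex of $\mathcal X$. ∎

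We make no claim that the restriction (1.2) on $\kappa$ is the weakest possible. It will cause no loss of range in section 8.

## 6 Taylor towers

A functor to spectra is *linear* if it is reduced and takes pushouts to pullbacks. The *cross-effect* $cr_jG(A_1,\dots,A_j)$ of a functor on $R(X)$ is the total fiber of $U\mapsto G(\bigvee_{i\notin U}A_i)$.

We need the following results of Goodwillie [8]. For functors to unbased spaces, see also [10, §6.1.2]. They hold for functors on $\mathcal U/X$ or on $R(X)$, and do not require the colimit axiom.

**(T1)** The functor $P_{n-1}F$ takes strongly cocartesian $n$-cubes to cartesian cubes, and $P_0F=F(X)$. The construction $P_n$ commutes with finite limits and filtered colimits, and with all colimits of spectrum-valued functors [8, 1.7, 1.8].

**(T2)** If $F$ satisfies $E_{n+1}(c,\kappa)$, then $F(X')\to P_nF(X')$ is $((n+1)k-c)$-connected for $X'\in\mathcal U^k/X$ and $k\ge\kappa$. Any natural map satisfying an estimate of this form induces an equivalence on $P_n$ [8, 1.4–1.6]. The first assertion uses only cubes of fiberwise joins of $X'$ with finite sets, so the hypothesis is only needed near $X$.

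**(T3)** For reduced $G$ and $j\ge1$ there are natural fiber sequences
$$P_jG\to P_{j-1}G\to\Omega^\infty\Sigma D_j,\qquad D_j(X')=L_jG(X',\dots,X')_{h\Sigma_j}.$$
Here $L_jG$ is a symmetric multilinear functor to spectra. On retractive spaces,
$$\Omega^\infty L_jG(A_1,\dots,A_j)\simeq cr_jP_jG(A_1,\dots,A_j)\simeq\operatorname*{colim}_m\Omega^{jm}cr_jG(\Sigma^mA_1,\dots,\Sigma^mA_j).$$
See [8, 2.1, 2.2, 3.5, 4.1, 6.1].

The *derivatives* of $F$ are the spectra
$$\partial^{x_1,\dots,x_j}_yF(X)=L_jF_y(S^0_{x_1},\dots,S^0_{x_j}).$$

For a functor $H$ from $R(X)$ to based spaces or spectra, write $H'(A,B)$ for the fiber of $H(A\vee B)\to H(B)$.

**Lemma 6.1.** *Let $H$ be a functor from $R_\kappa(X)$ to based $(m-1)$-connected spaces, where $m\ge1$. Then $H'$ and all cross-effects of $H$ have $(m-1)$-connected values.*

*Proof.* They are obtained by repeatedly taking fibers of maps with natural sections. At each step the homotopy groups of the fiber, including $\pi_0$, inject into those of the total space. ∎

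## 7 Cauchy estimates

Fix $\kappa\ge0$. Say that a multilinear functor $L$ from $(\mathcal U/X)^j$ to spectra has *weight $r$* if $L(X_1,\dots,X_j)$ is $(r+\sum(k_i-\kappa))$-connective whenever each $X_i\to X$ is $k_i$-connected.

**Lemma 7.1.** *Let $L$ be symmetric and multilinear, and $r$-connective on $R_\kappa(X)^j$. Suppose that for each $m$ there is a $k$ such that $L$ is $m$-connective on $R_k(X)\times R_\kappa(X)^{j-1}$. Then $L$ has weight $r$.*

*Proof.* Fiberwise suspension of $X_i$ raises $k_i$ by one, suspends the value of $L$, and provides a section. So we may assume that $X_i\in R_{k_i}(X)$ with $k_i\ge\kappa$. Treating the variables one at a time, we may also assume that $j=1$.

Give $A\in R_k(X)$ a relative CW structure with cells of dimension at least $k$. The quotient $A^{(d)}/A^{(d-1)}$ is a wedge of objects $S^d_x$, hence a $(d-\kappa)$-fold suspension of an object of $R_\kappa(X)$. Thus $L(A^{(d)})$ is $(r+k-\kappa)$-connective for every $d$. Since $A/A^{(d)}\in R_{d+1}(X)$, the second hypothesis gives the same bound for $L(A/A^{(d)})$ when $d$ is large. The bound for $L(A)$ follows. ∎

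The next lemma recovers the connectivity of the layers from that of the functor, by descending the tower.

**Lemma 7.2.** *Let $G$ be reduced and $\kappa$-convergent at $X$. Let $n,m\ge1$ and $k\ge\kappa$, and put $H=\operatorname{fib}(G\to P_{n-1}G)$ on $R(X)$. Suppose that $H'$ is $(m-1)$-connected on $R_k(X)\times R_\kappa(X)$. Then $L_jG$ is $m$-connective on $R_k(X)\times R_\kappa(X)^{j-1}$ for every $j\ge n$.*

*Proof.* Put $H_j=\operatorname{fib}(P_jG\to P_{n-1}G)$. Let $(*)_j$ be the assertion that $H_j'$ is $(m-1)$-connected on $R_k(X)\times R_\kappa(X)$. By convergence, $(*)_j$ holds for all large $j$.

Assume $(*)_j$ for some $j\ge n$, and let $A\in R_k(X)$ and $B_i\in R_\kappa(X)$. Since $cr_jP_{n-1}G$ is trivial,
$$\Omega^\infty L_jG(A,B_2,\dots,B_j)\simeq cr_jH_j(A,B_2,\dots,B_j).$$
The right side is the $(j-1)$-st cross-effect of $H_j'(A,-)$, where the $0$-th cross-effect means the value at $X$. By lemma 6.1 it is $(m-1)$-connected. Applying this with $\Sigma^iA$ in place of $A$ shows that the homotopy groups in negative degrees vanish too. So $L_jG(A,B_2,\dots,B_j)$ is $m$-connective.

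For $B\in R_\kappa(X)$, the spectrum $D_j'(A,B)$ is the homotopy orbit spectrum of a sum of values of $L_jG$, each having at least one argument $A$ and all others $A$ or $B$. It is therefore $m$-connective. In the fiber sequence
$$H_j'(A,B)\to H_{j-1}'(A,B)\to\Omega^\infty\Sigma D_j'(A,B),$$
both the fiber and the base are $(m-1)$-connected. This gives $(*)_{j-1}$, and descending induction completes the proof. ∎

**Lemma 7.3.** *Let $L$ be symmetric and multilinear in $j$ variables, of weight $r$. Let $\mathcal X$ be a strongly cocartesian $S$-cube in $\mathcal U^\kappa/X$ with edge connectivities $k_s\ge\kappa$. Then the total fiber of $L(\mathcal X,\dots,\mathcal X)_{h\Sigma_j}$ is $(r+\sum_s(k_s-\kappa))$-connective.*

*Proof.* Homotopy orbits preserve connectivity and commute with total fibers of spectra, so we may omit them. Put $C_0=\mathcal X(\emptyset)$ and $C_s=X\cup_{C_0}\mathcal X(\{s\})$. Then $C_s\in R_{k_s+1}(X)$, and
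$$X\cup_{C_0}\mathcal X(T)\simeq\bigvee_{s\in T}C_s$$
naturally in $T$. Apply linearity to these pushouts in each variable. This gives a finite filtration of the cube $L(\mathcal X,\dots,\mathcal X)$ with one quotient for each $J\subset\{1,\dots,j\}$, namely
$$T\longmapsto\bigvee_{\phi\colon J\to T}L(C_{\phi(1)},\dots,C_{\phi(j)}),$$
where $\phi(i)=0$ for $i\notin J$. The total cofiber of this quotient is the sum over the surjections $\phi\colon J\to S$. Each such summand is $(r+\sum_s(k_s+1-\kappa))$-connective. The total fiber is the $|S|$-fold desuspension of the total cofiber. ∎

**Theorem 7.4.** *Let $F\colon\mathcal U/X\to\mathcal U$ be bounded below.*

(1) *Suppose that $F$ is $\kappa$-convergent at $X$, and that $F\to P_{n-1}F$ is $r$-connected on $\mathcal U^\kappa/X$ for some $n,r\ge1$. Then $F$ satisfies $E_j(j\kappa-r,\kappa)$ near $X$ for every $j\ge n$.*

(2) *The functor $F$ is $\kappa$-convergent at $X$ if and only if there are integers $r_1\le r_2\le\cdots$, tending to infinity, such that $F$ satisfies $E_n(n\kappa-r_n,\kappa)$ near $X$ for every $n\ge1$.*

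*The $r_n$ can be chosen to depend only on $\kappa$, the given constants in $E_1$, and the rate of convergence. If the convergence is linear, they can be chosen to grow at least linearly.*

*Proof.* The "if" part of (2) follows from (T2). From now on suppose that $F$ is $\kappa$-convergent.

We first claim that if $L_iF_y$ has weight $r$ for all $i\ge j$ and all $y$, then $F$ satisfies $E_j(j\kappa-r,\kappa)$ near $X$. Here $r$ may be any integer. Let $\mathcal X$ be a $j$-cube as in lemma 7.3, and put $t=r+\sum(k_s-\kappa)$. The cube $P_{j-1}F_y(\mathcal X)$ is cartesian. For $i\ge j$, lemma 7.3 shows that $\Omega^\infty\Sigma D_i(\mathcal X)$ is $(t+1)$-cartesian. By (T3), (c) and induction, each $P_iF_y(\mathcal X)$ is $t$-cartesian. By convergence and (b), so is $F_y(\mathcal X)$. The gap map of $F\mathcal X$ is a map over $F(X)$, and it is $t$-connected over each $y$. This proves the claim.

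Given $m\ge1$, choose $k\ge\kappa$ such that $F$ takes $k$-connected maps to $m$-connected maps. Apply lemma 7.2 to $G=F_y$ with $n=1$. It shows that every $L_iF_y$ satisfies the second hypothesis of lemma 7.1.

Under the hypothesis of (1), the functor $H=\operatorname{fib}(F_y\to P_{n-1}F_y)$ is $(r-1)$-connected on $R_\kappa(X)$. Lemmas 6.1 and 7.2, with $k=\kappa$ and $m=r$, show that $L_iF_y$ is $r$-connective on $R_\kappa(X)^i$ for $i\ge n$. By lemma 7.1 it has weight $r$, and the claim gives (1).

For (2), choose $\kappa_1\ge\kappa$ such that $F$ takes $\kappa_1$-connected maps to $1$-connected maps. Apply the preceding paragraph with $\kappa_1$ in place of $\kappa$ and with $n=r=1$. In terms of the original $\kappa$, it shows that $L_iF_y$ has weight $1-i(\kappa_1-\kappa)$ for all $i$ and $y$. On the other hand, by convergence and the same paragraph, each $r\ge1$ is a weight of $L_iF_y$ for all sufficiently large $i$, uniformly in $y$. So there is a nondecreasing sequence $r_n\to\infty$ such that $L_iF_y$ has weight $r_n$ whenever $i\ge n$. The claim gives (2). The final assertions follow from this construction and (1). ∎

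## 8 Analytic functors

**Theorem 8.1.** *Let $f\colon\mathcal U/X\to\mathcal U$ and $e\colon\mathcal U/Y\to\mathcal U$ be bounded below, with $Y=f(X)$. Let $\kappa\ge0$ and $\lambda\ge1$. Suppose that $f$ is $\kappa$-convergent at $X$, that $e$ is $\lambda$-convergent at $Y$, and that $f$ maps $\mathcal U^\kappa/X$ into $\mathcal U^\lambda/Y$. Then $e\circ f$ is $\kappa$-convergent at $X$. It converges linearly if $e$ and $f$ do.*

*Proof.* By theorem 7.4 there are nondecreasing sequences $r_n,s_n\to\infty$ such that $f$ satisfies $E_n(n\kappa-r_n,\kappa)$ near $X$ and $e$ satisfies $E_n(n\lambda-s_n,\lambda)$ near $Y$. The map $f\to P_0f$ is $\lambda$-connected on $\mathcal U^\kappa/X$. So part (1) of that theorem allows us to take $r_n\ge\lambda$ for all $n$.

Condition (1.2) now holds for every $n$, without increasing $\kappa$. By theorem 5.1, the composite satisfies $E_n(n\kappa-t_n,\kappa)$ near $X$, where
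$$t_n=\min\Big\{\sum_{i=1}^m(r_{n_i}-\lambda)+(m-j)\lambda+s_j\ :\ 1\le j\le m,\ \sum n_i=n\Big\}.$$
The numbers $r_{n_i}-\lambda$ and $(m-j)\lambda$ are nonnegative, and $s_j\ge s_1$. An upper bound on the expression in braces therefore bounds $j$, $m-j$ and every $n_i$, and hence bounds $n$. Thus $t_n\to\infty$, and (T2) gives convergence.

In the linear case we may assume that $r_n,s_n\ge\epsilon n-q$ with $0<\epsilon\le1$. Then $(m-j)\lambda+s_j\ge\epsilon m-q$. Hence $t_n\ge\delta n-q$, where
$$\delta=\inf_{i\ge1}\frac{r_i-\lambda+\epsilon}{i}>0.\qquad∎$$

**Corollary 8.2.** *A composite of bounded below analytic functors is bounded below and analytic. More precisely, let $e$ be $\rho$-analytic and $f$ be $\sigma$-analytic, both bounded below, with $\rho\ge0$ and $\sigma\ge-1$. Suppose that $f$ takes $(\sigma+1)$-connected maps to $(\rho+1)$-connected maps. Then there are $\delta>0$ and $q$ such that $e\circ f$ satisfies*
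$$E_n\big(\lceil n(\sigma+1-\delta)+q\rceil,\ \sigma+1\big)$$
*for all $n\ge1$. In particular, $e\circ f$ is $(\sigma+1)$-analytic, and it is linearly $(\sigma+1)$-convergent at every space.*

*Proof.* Put $\kappa=\sigma+1$ and $\lambda=\rho+1$. By (T2), the two towers converge linearly, at rates independent of the base space. The constants in the preceding proof are therefore independent of $X$, which gives the estimate. For arbitrary bounded below analytic functors, the hypotheses can be arranged by increasing first $\rho$ and then $\sigma$. ∎

## 9 The chain rule

Let $f\colon\mathcal U/X\to\mathcal U$ and $e\colon\mathcal U/Y\to\mathcal U$ be of class $C^n$, with $Y=f(X)$ arbitrary. Fix $x=(x_1,\dots,x_n)$ and $z\in e(Y)$, and let $g$ be the restriction of $e_z$ to $R(Y)$. In this section $c$ denotes a constant that may be enlarged as we go.

For nonempty $T\subset\{1,\dots,n\}$ and objects $A_t\in R(X)$, let $Q_T(A)\in R(Y)$ be the total cofiber of the $T$-cube $U\mapsto f(\bigvee_{t\in U}A_t)$. Write $Q_T^m$ for its value at $A_t=S^m_{x_t}$. The inclusions of wedge summands have compatible retractions, so $\Sigma_Y^\infty Q_T$ is the $|T|$-th cross-effect of $\Sigma_Y^\infty f$. The corresponding derivative is the following spectrum over $Y$:
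$$M_T=\operatorname*{colim}_m\Sigma^{-|T|m}\Sigma_Y^\infty Q_T^m.$$
For $T=\{t\}$, its value at $y$ is $\partial^{x_t}_yf(X)$.

**Lemma 9.1.** *The spectrum $M_T$ is $(-c)$-connective. For large $m$, the cofiber of $\Sigma^{-|T|m}\Sigma_Y^\infty Q_T^m\to M_T$ is $(m-c)$-connective.*

*Proof.* Consider a strongly cocartesian cube of dimension at most $n+1$, with highly connected edges and terminal vertex $X$. By lemma 3.2, its image under $\Sigma_Y^\infty f$ has $(\sum k_s-c)$-connective total fiber. The cubes defining cross-effects give the first assertion.

The fiber of the stabilization map of a cross-effect in the variable $A_t$ is the total fiber on a $(|T|+1)$-cube. This cube is the wedge of the suspension square of $A_t$ with the cross-effect cube of the other variables. For spheres of dimensions $m_s\ge m$, that total fiber is $(\sum m_s+m-c)$-connective. Desuspend $\sum m_s$ times and pass to the colimit. ∎

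Let $g^\omega$ be the functor that agrees with $g$ on finite objects and preserves filtered colimits. The natural map $g^\omega\to g$ induces a map of $n$-th derivatives at $x$,
$$\alpha\colon\partial^x(g^\omega f)\longrightarrow\partial^x(gf)=\partial^x_z(e\circ f)(X).$$
Derivatives depend only on values on finite objects. So the chain rule of Blans and Blom [3] for reduced functors preserving filtered colimits identifies the source of $\alpha$ with the value at $x$ of the relative composition product
$$\partial_*g\circ_{\partial_*\mathrm{id}_{R(Y)}}\partial_*f.$$
Their formula therefore extends to $e$ and $f$ when $\alpha$ is an equivalence. The proofs below do not use this identification.

**Proposition 9.2.** *For $h=g$ or $h=g^\omega$, the spectrum $\partial^x(hf)$ has a finite tower, natural in $h$, with layers*
$$\bigvee_{\{T_1,\dots,T_j\}}\operatorname*{colim}_m\Sigma^{-nm}L_jh(Q^m_{T_1},\dots,Q^m_{T_j}),\qquad1\le j\le n.$$
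*The sum runs over the partitions of $\{1,\dots,n\}$ into $j$ blocks. For $h=g^\omega$ the $j$-th layer is*
$$\Gamma_j=\bigvee_{\{T_1,\dots,T_j\}}\operatorname*{colim}_{(y_1,\dots,y_j)\in Y^j}\partial^{y_1,\dots,y_j}_ze(Y)\wedge M_{T_1}(y_1)\wedge\dots\wedge M_{T_j}(y_j).$$

*Proof.* For large $k$, the map $g\to P_ng$ is $((n+1)k-c)$-connected on $R_k(Y)$, by (T2). Passing to filtered colimits of finite subcomplexes gives the same estimate for $g^\omega$. Since $f$ is bounded below, $hf\to(P_nh)f$ satisfies an estimate of the same form. It is therefore an equivalence on $n$-th derivatives.

The Taylor tower of $h$ now gives a tower for $\partial^x(hf)$ with layers
$$\big(\partial^xL_jh(f,\dots,f)\big)_{h\Sigma_j}.$$
A linear functor applied to $f(\bigvee_tA_t)$ splits naturally as the sum of its values on the $Q_T(A)$. Hence the $n$-th cross-effect of $L_jh(f,\dots,f)$ is the sum of the terms
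$$L_jh(Q_{T_1}(A),\dots,Q_{T_j}(A)),\qquad T_1\cup\dots\cup T_j=\{1,\dots,n\}.$$
Suppose that $t$ belongs to two of the $T_i$. As a functor of $A_t$, the term is then the diagonal of a functor that is reduced in each of two variables. Its linearization vanishes, by [8, 3.2]. The remaining terms are indexed by ordered partitions, which $\Sigma_j$ permutes freely. This proves the first formula.

The functor $L_jg^\omega$ preserves all colimits in each variable. Every $B\in R(Y)$ is naturally $\operatorname{colim}_{y\in Y}B_y\wedge S^0_y$, where $B_y$ is its fiber at $y$. Substituting this for each $Q^m_{T_i}$ gives $\Gamma_j$. ∎

**Theorem 9.3.** *Let $f\colon\mathcal U/X\to\mathcal U$ be of class $C^n$.*

(1) *Let $e\colon\mathcal U/Y\to\mathcal U$ be of class $C^n$. Then $e\circ f$ is of class $C^n$. If $e$ satisfies the colimit axiom, or if every $M_T$ has finite type, then $\alpha$ is an equivalence. In either case $\partial^x_z(e\circ f)(X)$ has a natural tower with layers $\Gamma_1,\dots,\Gamma_n$.*

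(2) *Suppose that $\alpha$ is an equivalence for every bounded below, excisive $e\colon\mathcal U/Y\to\mathcal U$, every $z$, and every nonempty subtuple of $x$. Then every $M_T$ has finite type.*

*Proof.* (1) The first assertion follows from theorem 5.1. Under the colimit axiom, $g^\omega\simeq g$. So assume that the $M_T$ have finite type.

Let $K$ be the cofiber of $L_jg^\omega\to L_jg$, where $j\le n$. It is multilinear and vanishes on tuples of finite objects. We claim that $K(B_1,\dots,B_j)$ is $(\sum k_i-c)$-connective if each $\Sigma_Y^\infty B_i$ is $k_i$-connective. After suspending, the Hurewicz theorem lets us assume that $B_i\in R_{k_i}(Y)$ with $k_i$ large. The bound for $L_jg$ then follows from condition $E_j$ and (T3). The bound for $L_jg^\omega$ follows by filtered colimits, and the claim follows.

Fix $d\ge1$, and choose finite spectra $N_T\to M_T$ with $d$-connective cofibers. By compactness and lemma 9.1, for all large $m$ these maps lift to maps
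$$N_T\to\Sigma^{-|T|m}\Sigma_Y^\infty Q_T^m$$
between $(-c)$-connective spectra, again with $d$-connective cofibers. After enough suspensions, each lift is induced by a map in $R(Y)$ from a finite object to a suspension of $Q_T^m$.

Suspending an argument only suspends $K$. We may therefore replace the arguments by these finite objects, one at a time. This shows that
$$\Sigma^{-nm}K(Q^m_{T_1},\dots,Q^m_{T_j})$$
is $(d-jc)$-connective for all large $m$. Since $d$ is arbitrary and $c$ does not depend on it, the colimit over $m$ vanishes. By proposition 9.2, $\alpha$ is an equivalence.

(2) It suffices to treat $M=M_{\{1,\dots,n\}}$. For a family $(y_i)_{i\in I}$ of points of $Y$, put
$$e(Y')=\Omega^\infty\prod_{i\in I}\Sigma^\infty(Y'_{y_i})_+,$$
and let $z=0$. This functor is excisive and bounded below. We have $L_1g(B)=\prod_i\Sigma^\infty B_{y_i}$, and $L_jg=0$ for $j>1$. Proposition 9.2 and the uniform bound in lemma 9.1 identify $\alpha$ with
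$$\operatorname*{colim}_{N\to M,\ N\text{ finite}}\ \prod_iN(y_i)\longrightarrow\prod_iM(y_i).\tag{9.4}$$
Let $\mathcal K$ be the class of spectra over $Y$ for which (9.4) is an equivalence for all families. It contains the finite spectra and is closed under cofibers. By hypothesis it contains $M$.

Let $M'\in\mathcal K$ be $d$-connective. Choose a point in each component of $Y$, and let $I$ consist of all pairs $(y,\xi)$ with $y$ a chosen point and $\xi\in\pi_dM'(y)$. The tautological element of $\pi_d\prod_iM'(y_i)$ comes from a finite $d$-connective spectrum $N\to M'$. This map is then surjective on $\pi_d$ at every point. Its cofiber is $(d+1)$-connective and lies in $\mathcal K$. Since $M$ is bounded below, iteration shows that $M$ has finite type. ∎

**Remark 9.5.** For connected $Y$, the colimit over $Y^j$ is the homotopy orbit spectrum for $(\Omega Y)^j$. The constructions are natural in $x$ and $z$, so they respect the loop group actions at these points. For $n=1$, under the colimit axiom, we recover the formula of [9].

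## 10 Examples

Put $C_N(X')=\tau_{\ge N}(H\mathbb Q\wedge X'_+)$. An $N$-connected map induces an isomorphism on homology below degree $N$. Hence $C_N$ preserves strongly cocartesian cubes with edge connectivities $k_s\ge N$, and preserves these connectivities. On such an $i$-cube, multilinear expansion shows that the total fiber of $C_N^{\otimes j}$ vanishes if $i>j$, and is $(\sum k_s+(j-i)N)$-connective if $i\le j$.

Let $\mathcal W_{n,k}$ be the $n$-cube $T\mapsto\bigvee_{s\notin T}S^k$. It is strongly cocartesian, with $k$-connected edges.

**Example 10.1.** The constant (1.3) cannot be lowered. Given $a_1,\dots,a_n$ and $b_1,\dots,b_n$, choose $\lambda\ge2$ so that $j\lambda-a_j$ is positive and nondecreasing in $j$. Then choose $\kappa\ge1$ satisfying (1.2), and put
$$e=\Omega^\infty\bigvee_{j=1}^n\Sigma^{-a_j}C_\lambda^{\otimes j},\qquad f=\Omega^\infty\bigvee_{j=1}^n\Sigma^{-b_j}C_\kappa^{\otimes j}.$$
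These satisfy $E_j(a_j,\lambda)$ and $E_j(b_j,\kappa)$, respectively, for $j\le n$.

The values of $f$ are $(\lambda-1)$-connected rational infinite loop spaces, so their rational homology is free graded commutative on their homotopy. Let $k\ge\kappa$, and let $V$ have a basis $v_1,\dots,v_n$ in degree $k$. Then
$$\pi_*ef\Big(\bigvee_{s=1}^nS^k\Big)=\bigoplus_j\Sigma^{-a_j}\Big(\operatorname{Sym}^{>0}\big(\bigoplus_i\Sigma^{-b_i}V^{\otimes i}\big)\Big)^{\otimes j}.$$
The homotopy of the total fiber of $ef\mathcal W_{n,k}$ is spanned by the monomials involving every $v_s$. A maximizing choice in (1.3) gives a nonzero monomial of degree $nk-c_n$, in which each $v_s$ occurs once. So $e\circ f$ does not satisfy $E_n(c_n-1,\kappa')$ for any $\kappa'$.

**Example 10.2.** For $\kappa,d\ge1$ and $\lambda\ge0$, put
$$e=\Omega^\infty C_0,\qquad f=\Omega^\infty\Sigma^{\lambda-d\kappa}C_\kappa^{\otimes d}.$$
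Both are bounded below, and $e$ is excisive. The functor $f$ is $(\kappa-1)$-analytic and takes $\kappa$-connected maps to $\lambda$-connected maps.

If $\lambda\ge1$, the total fiber of $ef\mathcal W_{dm,\kappa}$ has nonzero homotopy in degree $m\lambda$, as in example 10.1. For $d>\lambda$, the composite is therefore not $(\kappa-1)$-analytic. So "$(\sigma+1)$-analytic" cannot be replaced by "$\sigma$-analytic" in corollary 8.2. Letting $d$ grow shows that $\delta$ has no positive lower bound depending only on $\rho$ and $\sigma$.

If $\lambda=0$ and $d=1$, then $\pi_0$ of the total fiber of $ef\mathcal W_{n,\kappa}$ is the $n$-th tensor power of the augmentation ideal of $\mathbb Q[\mathbb Q]$. This is never zero. By theorem 7.4, $e\circ f$ is not $\kappa$-convergent at a point. So theorem 8.1 fails for $\lambda=0$.

**Example 10.3.** The hypothesis on the image of $f$ in theorem 8.1 cannot be weakened by one. For $\kappa\ge1$ and $\lambda\ge2$, put
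$$e(Y')=K(H_{\lambda-1}(Y';\mathbb Q),1),\qquad f=\Omega^\infty\Sigma^{\lambda-1-\kappa}C_\kappa.$$
Then $e$ inverts $\lambda$-connected maps, so it is bounded below and $\lambda$-convergent. The functor $f$ is bounded below and $\kappa$-convergent, and takes $\kappa$-connected maps to $(\lambda-1)$-connected maps. The composite inverts $(\kappa+1)$-connected maps, so its tower at a point is trivial. But $ef(S^\kappa)=K(\mathbb Q,1)$.

**Example 10.4.** Both functors in corollary 8.2 must be assumed bounded below. The functors $u=\Omega^\infty C_0$ and $v=\Omega^\infty\bigvee_{i\in\mathbb Z}\Sigma^iC_0$ are excisive, and $u$ is bounded below. The total fibers of $uv\mathcal W_{2,k}$ and $vu\mathcal W_{2,k}$ have nonzero $\pi_0$ for every $k\ge1$. So neither composite is stably excisive.

**Example 10.5.** Let $f(X)=\operatorname{Map}(K,X)$, where $K$ is a CW complex of dimension $d\ge1$, not necessarily finite. The identity satisfies $E_j(j-1,1)$ by [7, 2.3], so $f$ satisfies $E_j(j-1+d,1)$.

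For $e(Y)=Q(Y_+)$ we may take $\lambda=0$ and all $a_j=0$. Formula (1.3) gives $c_n=nd$. Thus $Q(\operatorname{Map}(K,X)_+)$ is $d$-analytic, as Goodwillie showed for finite $K$ in [7]. This is the functor whose first derivative is computed in [6] and [9].

Waldhausen's functor $A$ is bounded below and $1$-analytic [7]. By theorem 8.1, the Taylor tower of $A(\operatorname{Map}(K,-))$ at any space $X$ converges linearly on all $(d+2)$-connected maps $X'\to X$.
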